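\documentclass{article}
\usepackage{amsthm,amssymb,amsmath,bm,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calE}{\mathcal E}
\newcommand{\calO}{\mathcal O}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bftau}{\bm{\tau}}
\newcommand{\psm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
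\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CHh}[1]{\widehat{\mathrm{CH}}{}^{#1}_{\bbC}}
\newcommand{\CHD}[1]{\widehat{\mathrm{CH}}{}^{#1}_{D}}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\db}{\overline\partial}
\newcommand{\km}{\varphi^o_{\mathrm{KM}}}
\newcommand{\go}{\mathfrak g^o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curv}{curv}

\title{Jacobi modularity of arithmetic special cycles via Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sankaran proved that the Fourier--Jacobi coefficients of the generating series of arithmetic special cycles on a compact orthogonal Shimura variety are non-holomorphic Hilbert--Jacobi forms. We give a shorter proof. Hodge theory reduces the theorem to the modularity of special divisors in the ordinary Chow group and an identity between integrals against closed forms, which we prove by differentiating in one real variable. The argument needs no regularized theta lifts, spectral expansions or continuation of auxiliary currents. It gives modularity in the Gillet--Soul\'e group itself, where the original statement uses a larger group.
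\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of a theorem of Sankaran \cite[Theorem 1.1]{Sa} on generating series of special cycles with values in arithmetic Chow groups.

The setting is as follows. Let $F$ be a totally real field with real embeddings $\sigma_1,\dots,\sigma_d$. Let $(V,\langle\cdot,\cdot\rangle)$ be an \emph{anisotropic} quadratic space over $F$ that has signature $(p,2)$ at $\sigma_1$, with $p>0$, and is positive definite at the other real places. Put $H=\mathrm{Res}_{F/\bbQ}\mathrm{GSpin}(V)$, and choose a component $\bbD^+$ of its symmetric space $\bbD$. Let $K_f\subset H(\bbA_f)$ be a neat compact open subgroup, and let $\Gamma$ be the stabilizer of $\bbD^+$ in $H(\bbQ)\cap K_f$. Then
\[
X(\bbC)=\Gamma\backslash\bbD^+
\]
is a projective variety, with a canonical model $X$ over a number field $E\subset\bbC$.

Let $L\subset V$ be a $\Gamma$-stable integral lattice with dual $L'$, and let $1\le n\le p$. We write $S(L^n)\subset S(V(\bbA_f)^n)$ for the space of $\Gamma$-invariant functions on $(L'/L)^n$.\footnote{Two conventions are implicit in \cite{Sa}. The dual is taken for the pairing that defines the Fourier transform in the Weil representation, so that $S(L^n)$ is stable. Also, $K_f$ fixes $S(L^n)$ pointwise, which is the condition under which \cite{Ku} provides $E$-rational cycles. One can always arrange this by shrinking $K_f$ without changing $\Gamma$.}
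Kudla \cite{Ku} attached a special cycle to each $T\in\Sym_n(F)$ and $\varphi\in S(L^n)$. Garcia and Sankaran \cite{GaS} equipped these cycles with Green currents that depend on the imaginary part $\bfv$ of a point $\bftau$ in the Hilbert--Siegel half-space $\bbH^d_n$. The result is a family of classes
\[
\widehat Z(T,\bfv)\in\CHh{n}(X)\otimes S(L^n)^\vee
\]
in the arithmetic Chow group of Gillet and Soul\'e \cite{GiS}.

Kudla conjectured that special cycles are the Fourier coefficients of Hilbert--Siegel modular forms. For ordinary Chow groups and $F=\bbQ$, this is due to Borcherds \cite{Bo}, W.~Zhang \cite{Zh} and Bruinier--Raum \cite{BR}. For general $F$, the case of divisors was proved by Yuan--Zhang--Zhang \cite{YZZ}, and again by Bruinier \cite{Br}. The arithmetic conjecture is surveyed in \cite{BZ}. The following theorem confirms what it predicts for each Fourier--Jacobi coefficient of $\sum\widehat Z(T,\bfv)q^T$.

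\begin{theorem}\label{thm:main}
Put $\kappa=p/2+1$.
\begin{enumerate}[(i)]
\item Let $1<n\le p$, and let $T_2\in\Sym_{n-1}(F)$ be arbitrary. Then
\[
\widehat{\mathrm{FJ}}_{T_2}(\bftau)=\sum_{T=\psm{*&*\\ *&T_2}}\widehat Z(T,\bfv)\,q^T
\]
is a non-holomorphic Hilbert--Jacobi form of weight $\kappa$ and index $T_2$ for the Weil representation, with values in $\CHh{n}(X)\otimes S(L^n)^\vee$.
\item Let $n=1$. Then $\sum_{t\in F}\widehat Z(t,\bfv)\,q^t$ is a non-holomorphic Hilbert modular form of weight $\kappa$, with values in $\CHh{1}(X)\otimes S(L)^\vee$.
\end{enumerate}
\end{theorem}

In both parts, the assertion is that the series agrees coefficient by coefficient with a finite sum
\[
\sum_i f_i(\bftau)\,\widehat Z_i+(0,g(\bftau)).
\]
Here $\widehat Z_i\in\CHh{n}(X)$, the $f_i$ are holomorphic Jacobi forms, and $g$ is a smooth Jacobi form with values in the smooth differential forms on $X(\bbC)$. For $n>1$ this is somewhat stronger than the statement in \cite{Sa}, where $g$ is a locally bounded family of currents and the $\widehat Z_i$ lie in the group $\CHh{n}(X,\mathcal D_{\mathrm{cur}})$ of \cite{BKK}. That statement follows by applying the natural map $\CHh{n}(X)\to\CHh{n}(X,\mathcal D_{\mathrm{cur}})$.

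The proof rests on the fact that a current on a compact K\"ahler manifold is determined, modulo $\operatorname{im}\partial+\operatorname{im}\db$, by its $\ddc$ and its harmonic part. In our situation the $\ddc$ is controlled by the Kudla--Millson theta series, so only the harmonic part needs attention.

In codimension one the harmonic part is locally constant, and hence vanishes in the arithmetic Chow group. A series of arithmetic divisors is therefore modular as soon as its divisor classes and its curvatures are. This gives (ii) at once. It replaces the use in \cite[\S3]{Sa} of Bruinier's regularized theta lifts and automorphic products, cuspidal projection, and a spectral expansion.

For $n>1$ we split $\widehat Z(T,\bfv)$ into an archimedean class and a class that comes from an arithmetic divisor on a smaller Shimura variety. It is enough to test this splitting against closed forms, and then it amounts to computing the derivative and the limit of one scalar function. This replaces the auxiliary currents of \cite[\S4]{Sa}, their meromorphic continuation, and the appeal there to Bismut's asymptotics. The divisors are handled by the criterion just described, and a single theta function governs both their curvature and the archimedean term.

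Several ideas are borrowed. The splitting, the theta function $\theta_\bfy$ and Lemma \ref{lem:B} are Sankaran's. The splitting is a form of the star product formula of \cite{GaS}, which is also proved by rescaling vectors. Writing a Fourier--Jacobi coefficient as a theta series times a series of divisors goes back to \cite{Zh,YZZ}. Berndt and K\"uhn \cite[\S5.2]{BK} inverted $\ddc$ coefficientwise in a series of arithmetic divisors, and the spectral sum in \cite[\S3]{Sa} serves the same purpose. No result of \cite{Sa} is assumed. Apart from standard facts and the construction of $\widehat Z(T,\bfv)$, we use only the theorem of \cite{YZZ} on divisor classes (Theorem \ref{thm:YZZ}), which does not involve Green functions. Like \cite{Sa}, we do not prove the modularity of the full Siegel series.

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item We put $F_\bbR=F\otimes_\bbQ\bbR$ and $V_1=V\otimes_{F,\sigma_1}\bbR$. For a matrix $A$, the transpose is $A'$, and $e(A)=\exp(2\pi i\sum_j\tr\sigma_j(A))$. For $\bftau=\bfu+i\bfv\in\bbH^d_n$ we set $q^T=e(T\bftau)$.
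\item Symmetric $n\times n$ matrices are written in blocks of sizes $1$ and $n-1$, as in $T=\psm{T_1&T_{12}\\ T_{12}'&T_2}$. The matrix $T_2$ is fixed, and sums over $T$ run over the matrices with this lower block. When $n=1$ the block is empty.
\item The Gram matrix of a tuple $\bfx$ is $T(\bfx)=(\langle\bfx_i,\bfx_j\rangle)$, and $L_T$ is the set of tuples in $L'$ with Gram matrix $T$. Since $V$ is anisotropic, the space of linear relations among the components of $\bfx\in L_T$ is $\ker T$.
\item We put $\ddc=\frac{i}{2\pi}\partial\db$, and write $\equiv$ for congruence of currents modulo $\operatorname{im}\partial+\operatorname{im}\db$.
\end{itemize}

\subsection{Arithmetic Chow groups}
Let $M$ be a smooth projective $E$-scheme of pure dimension. We form $M(\bbC)$ using the given embedding of $E$, and fix a K\"ahler metric on it. Consider pairs $(Z,g)$, where $Z$ is a cycle of codimension $k$ with complex coefficients and $g$ is any current of type $(k-1,k-1)$.\footnote{If $E\subset\bbR$, then \cite{GiS} requires currents to be compatible with complex conjugation. On our Shimura varieties conjugation is induced by $z\mapsto\overline z$ on $\bbD$, see \cite{MS}. The metrics and currents used below are therefore compatible with it.} Let $\CHD{k}(M)$ be the space of such pairs modulo the span of the following: the pairs $(0,g)$ with $g\equiv0$, and the pairs $(\operatorname{div}f,-\log|f|^2\delta_W)$ with $f$ a non-zero rational function on a subvariety $W$ of codimension $k-1$. Put
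\[
\curv(Z,g)=\ddc g+\delta_Z,\qquad a(g)=(0,g).
\]
The Gillet--Soul\'e group $\CHh{k}(M)$ is the subspace of classes whose curvature is smooth.

We use the following standard facts; see \cite{GiS}, \cite[\S2]{KaM} and \cite[\S6.2]{BKK}. The map $\CHD{k}(M)\to\CH^k_\bbC(M)$ has kernel $\operatorname{im}a$, and its restriction to $\CHh{k}(M)$ is surjective. The space $\CHD{*}(M)$ is a module over $\CHh{*}(M)$, with $\widehat z\cdot a(g)=a(\curv(\widehat z)\wedge g)$. It has push-forwards $\pi_*(Z,g)=(\pi_*Z,\pi_*g)$, which satisfy the projection formula.

\begin{lemma}\label{lem:const}
We have $a(\delta_Z)=0$ for every cycle $Z$ on $M$, and $a(c)=0$ for every locally constant function $c$ on $M(\bbC)$.
\end{lemma}
\begin{proof}
For the first claim, take $f=2$ on each component of $Z$. For the second, we may assume that $M$ is connected, with field of constants $E'$. The components of $M(\bbC)$ correspond to the $E$-embeddings $\iota\colon E'\to\bbC$, and $a$ kills the function $(\log|\iota f|)_\iota$ for each $f\in (E')^\times$. By weak approximation these functions span the locally constant functions (the conjugation-invariant ones, if $E\subset\bbR$).
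\end{proof}

\begin{lemma}\label{lem:hodge}
Let $\mathsf H$ denote harmonic projection. There is a continuous linear operator $\mathsf K$ on the smooth forms on $M(\bbC)$ such that
\[
u\equiv\mathsf Hu+\mathsf K(\ddc u)
\]
for every current $u$ of type $(k,k)$ with $\ddc u$ smooth. In particular, a current of type $(k,k)$ that vanishes on all closed forms of complementary type is $\equiv0$.
\end{lemma}
\begin{proof}
Let $\mathsf G$ be the Green operator of the Laplacian $\db\,\db^*+\db^*\db=\partial\partial^*+\partial^*\partial$. By the K\"ahler identities, $\partial$ and $\partial^*$ anticommute with $\db$ and $\db^*$. Hence
\[
u-\mathsf Hu=(\db\,\db^*+\db^*\db)(\partial\partial^*+\partial^*\partial)\mathsf G^2u\equiv\db^*\partial^*\mathsf G^2\,\partial\db u,
\]
and we take $\mathsf K=-2\pi i\,\db^*\partial^*\mathsf G^2$. A current that vanishes on closed forms has $\mathsf Hu=0$ and $\ddc u=0$.
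\end{proof}

\subsection{Special cycles}
We realize $\bbD$ as the space of isotropic lines $\bbC z\subset V_1\otimes\bbC$ with $\langle z,\overline z\rangle<0$. The tautological bundle $\calE$ has the metric $\|z\|^2=-\langle z,\overline z\rangle$. Let $\widehat\omega=\widehat c_1(\calE^\vee)\in\CHh{1}(X)$ and $\Omega=\curv(\widehat\omega)$; then $-\Omega$ is a K\"ahler form.

For a tuple $x$ in $V_1$, let $\bbD^+_x\subset\bbD^+$ be the locus of lines orthogonal to $x$, and let $\delta_x$ be its current of integration. For a tuple $\bfx$ in $V$ with stabilizer $\Gamma_\bfx$, put $\bbD^+_\bfx=\bbD^+_{\sigma_1(\bfx)}$, and let $Z(\bfx)$ be the push-forward of $\Gamma_\bfx\backslash\bbD^+_\bfx$ to $X(\bbC)$. The special cycle
\[
Z(T)(\varphi)=\sum_{\bfx\in\Gamma\backslash L_T}\varphi(\bfx)\,Z(\bfx)
\]
has codimension $\rk T$. It is the restriction to $X$ of a weighted cycle on the full Shimura variety of level $K_f$, and the latter is defined over the reflex field $\sigma_1(F)$ \cite{Ku}.

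\subsection{Green forms and arithmetic cycles}
We recall the construction of \cite[\S\S2, 4, 5.4]{GaS} in explicit terms. Fix a smooth unitary frame of $\calE^\vee$ on $\bbD^+$. For $x\in V_1$, let $w_x$ be the coordinate of the holomorphic section $z\mapsto\sqrt{8\pi}\,\langle x,z\rangle$, and let $\nabla w_x$ be the coordinate of its covariant derivative. Both are linear in $x$, and $\nabla w_x=dw_x$ wherever $w_x=0$. For a tuple $x$ put $h(x)=\sum_j|w_{x_j}|^2$. At each point of $\bbD^+$, the majorant
\begin{equation}\label{eq:majorant}
2\pi\tr T(x)+h(x)
\end{equation}
is a positive definite quadratic form in $x$.

The Kudla--Millson form and its companion $\nu^o$ are given on single vectors by
\begin{equation}\label{eq:forms}
\km(x)=e^{-h(x)}\Big(\Omega+\frac{i}{2\pi}\nabla w_x\wedge\overline{\nabla w_x}\Big),\qquad \nu^o(x)=e^{-h(x)},
\end{equation}
and on tuples by
\begin{equation}\label{eq:product}
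\km(x,y)=\km(x)\wedge\km(y),\qquad
\nu^o(x,y)=\nu^o(x)\wedge\km(y)+\km(x)\wedge\nu^o(y).
\end{equation}
On the empty tuple, $\km=1$ and $\nu^o=0$. Both forms are invariant under the right action of $\mathrm O(k)$ on $V_1^k$. The form $\km$ is closed, and
\begin{equation}\label{eq:transgression}
-t\,\partial_t\,\km(\sqrt t\,x)=\ddc\nu^o(\sqrt t\,x).
\end{equation}
For $x\in V_1^k$, the current
\[
\go(x)=\mathop{\mathrm{CT}}_{s=0}\int_1^\infty\nu^o(\sqrt t\,x)\,\frac{dt}{t^{1+s}}
\]
is the constant term of the meromorphic continuation from large $\operatorname{Re}s$. It satisfies
\begin{equation}\label{eq:green}
\ddc\go(x)+\delta_x\wedge\Omega^{k-\dim\operatorname{span}(x)}=\km(x).
\end{equation}

Choose any $A\in\mathrm{GL}_n(\bbR)$ with $AA'=\sigma_1(\bfv)$, and put $\go(T,\bfv)(\varphi)=\sum_{\bfx\in L_T}\varphi(\bfx)\,\go(\sigma_1(\bfx)A)$. The arithmetic special cycle is
\begin{equation}\label{eq:Zhat}
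\widehat Z(T,\bfv)=\widehat\omega^{\,n-\rk T}\cdot(Z(T),0)+a\big(\go(T,\bfv)\big).
\end{equation}
It lies in $\CHh{n}(X)\otimes S(L^n)^\vee$, because
\begin{equation}\label{eq:curv}
\curv\widehat Z(T,\bfv)(\varphi)=\sum_{\bfx\in L_T}\varphi(\bfx)\,\km(\sigma_1(\bfx)A).
\end{equation}

\subsection{Hilbert--Jacobi modular forms}
The Jacobi group $J\subset\mathrm{Sp}_n$ is the pointwise stabilizer of the standard basis vectors $e_2,\dots,e_n$. It is the semidirect product of $\mathrm{SL}_2$ and a Heisenberg group. Let $\widetilde J$ be the metaplectic cover of $J(F_\bbR)$, let $j(\gamma,\bftau)$ be its automorphy factor of parallel weight $1/2$, and let $\widetilde\Gamma^J\subset\widetilde J$ be the inverse image of $J(\calO_F)$. Each $\gamma\in\widetilde\Gamma^J$ is the archimedean component of a rational point of the adelic metaplectic group. We write $\rho(\gamma)$ for the action of the finite component of that point on $S(V(\bbA_f)^n)$ in the Weil representation. It preserves $S(L^n)$.

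Let $W$ be a finite-dimensional vector space (by default $\bbC$), or the space of smooth forms on a manifold. A \emph{Jacobi form} with values in $W$ is a smooth map $f\colon\bbH_n^d\to W\otimes S(L^n)^\vee$ such that
\begin{equation}\label{eq:law}
f(\gamma\bftau)(\rho(\gamma)\varphi)=j(\gamma,\bftau)^{2\kappa}f(\bftau)(\varphi),\qquad
f\left(\bftau+\psm{0&\\ &\bfu_2}\right)=e(T_2\bfu_2)f(\bftau)
\end{equation}
for $\gamma\in\widetilde\Gamma^J$ and $\bfu_2\in\Sym_{n-1}(F_\bbR)$. Thus the weight is $\kappa$ and the index is $T_2$ unless we say otherwise. For $n=1$ these are Hilbert modular forms. We write the Fourier expansion as $f=\sum_Tc_f(T,\bfv)q^T$, and omit $\bfv$ if $f$ is holomorphic.

\begin{definition}\label{def:modular}
A formal series $\sum_T\widehat W(T,\bfv)q^T$ with coefficients in $\CHh{k}(M)\otimes S(L^n)^\vee$ is \emph{modular} if
\[
\widehat W(T,\bfv)=\sum_i c_{f_i}(T)\,\widehat z_i+a\big(c_g(T,\bfv)\big)\qquad\text{for all }T,\bfv,
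\]
with finitely many classes $\widehat z_i\in\CHh{k}(M)$, holomorphic Jacobi forms $f_i$, and a Jacobi form $g$ with values in the smooth $(k-1,k-1)$-forms on $M(\bbC)$.
\end{definition}

For $\bfx=(\bfx_1,\bfy)\in V\times V^{n-1}$, we use the following notation from now on:
\begin{equation}\label{eq:x}
\bfv^*=\bfv_2-\bfv_{12}'\bfv_{12}/\bfv_1,\qquad
\bfx_\bfv=\sqrt{\bfv_1}\,\bfx_1+\bfy\,\bfv_{12}'/\sqrt{\bfv_1}\in V\otimes_\bbQ\bbR,\qquad
x=\sigma_1(\bfx_\bfv).
\end{equation}
The function $\bfv^*$ on $\bbH^d_n$ is $J(F_\bbR)$-invariant. Indeed, its inverse is the lower block of $\bfv^{-1}$, which is the Gram matrix of $e_2,\dots,e_n$ for the positive definite form attached to $\bftau$.

\begin{lemma}\label{lem:theta}
If $T(\bfy)=T_2$, then
\[
\theta_\bfy(\bftau)(\varphi)=\sum_{\bfx_1\in V}\varphi(\bfx_1,\bfy)\,\km(x)\,q^{T(\bfx_1,\bfy)}
\]
is a Jacobi form of weight $\frac12\dim V$ with values in the $(1,1)$-forms on $\bbD^+$. The same transformation law holds if $V$ is replaced by a totally positive definite space and $\km$ by $1$.
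\end{lemma}
\begin{proof}
In the Weil representation, the group $J$ is generated by elements that act through multiplication by characters of $T(\bfx)$, translation of $\bfx_1$ by combinations of the components of $\bfy$, and the Fourier transform in $\bfx_1$. None of these moves $\bfy$. Restriction of Schwartz functions to $V(\bbA)\times\{\bfy\}$ therefore yields a representation $R_\bfy$ of the adelic metaplectic cover of $J$ on $S(V(\bbA))$. Summation over $V$ is $J(F)$-invariant, by Poisson's formula.

The Schwartz form $\Phi(\xi)=\km(\sigma_1(\xi))\,e(i\langle\xi,\xi\rangle)$ on $V\otimes_\bbQ\bbR$ has parallel weight $\frac12\dim V$ under the cover of $\mathrm{SO}(2)^d$ \cite[Theorem 5.2]{KuM}. So does the Gaussian in the definite case. Put $\bftau_0=\psm{i&\\ &i\bfv^*}$. For $g\in\widetilde J$ we claim that
\[
\theta_\bfy(g\bftau_0)(\varphi)=e(iT_2\bfv^*)\,j(g,\bftau_0)^{\dim V}\sum_{\bfx_1\in V}\varphi(\bfx_1,\bfy)\,(R_\bfy(g)\Phi)(\bfx_1).
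\]
Both sides are right invariant under the stabilizer of $\bftau_0$, which is the cover of $\mathrm{SO}(2)^d$. So we may take $g$ over $\psm{1&\bfu\\ &1}\psm{B&\\ &(B')^{-1}}$ with $B=\psm{\sqrt{\bfv_1}&0\\ \bfv_{12}'/\sqrt{\bfv_1}&1}$. Then $g\bftau_0=\bftau$, and the claim is the identity
\begin{equation}\label{eq:term}
\km(x)\,q^{T(\bfx)}=e(iT_2\bfv^*)\,e(T(\bfx)\bfu)\,\Phi(\bfx_\bfv).
\end{equation}
Replacing $g$ by $\gamma g$ gives the first law in \eqref{eq:law}. The second is clear.
\end{proof}

\section{The genus one case}

We begin with a criterion that applies in every genus and codimension.

\begin{proposition}\label{prop:criterion}
Let $\widehat W(T,\bfv)\in\CHh{k}(M)\otimes S(L^n)^\vee$ be classes whose curvatures are the coefficients of a Jacobi form $\Theta$. Suppose that
\begin{equation}\label{eq:weak}
\widehat W(T,\bfv)=\sum_ic_{f_i}(T)\,\widehat z_i+a\big(u(T,\bfv)\big)
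\end{equation}
with finitely many $\widehat z_i\in\CHh{k}(M)$, holomorphic Jacobi forms $f_i$, and currents $u(T,\bfv)$. Suppose also that either $k=1$, or the $\mathsf Hu(T,\bfv)$ are the coefficients of a Jacobi form. Then $\sum_T\widehat W(T,\bfv)q^T$ is modular.
\end{proposition}
\begin{proof}
Taking curvatures shows that $\ddc u(T,\bfv)=c_\eta(T,\bfv)$, where $\eta=\Theta-\sum f_i\curv(\widehat z_i)$ is a Jacobi form with values in smooth forms. The operator $\mathsf K$ is continuous and does not involve $\bftau$. So $\mathsf K\eta$ is also such a Jacobi form, and its coefficients are $\mathsf Kc_\eta(T,\bfv)$. By Lemma \ref{lem:hodge},
\[
a(u(T,\bfv))=a(\mathsf Hu(T,\bfv))+a(c_{\mathsf K\eta}(T,\bfv)).
\]
If $k=1$, the first term vanishes by Lemma \ref{lem:const}. Otherwise it has the required shape by hypothesis.
\end{proof}

\begin{corollary}\label{cor:divisors}
A series with coefficients in $\CHh{1}(M)\otimes S(L^n)^\vee$ is modular if its curvature is a Jacobi form and its series of divisor classes is a holomorphic Jacobi form with values in a finite-dimensional subspace of $\CH^1_\bbC(M)$.
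\end{corollary}
\begin{proof}
Lifting a basis of that subspace to $\CHh{1}(M)$ gives an expression \eqref{eq:weak}.
\end{proof}

The divisor classes are supplied by the following result, which holds for all $V$ and $K_f$ as in the introduction.

\begin{theorem}[{Yuan--Zhang--Zhang \cite[Theorem 1.3]{YZZ}}]\label{thm:YZZ}
For $K_f$-invariant $\varphi\in S(V(\bbA_f))$, the coefficients of
\[
\phi_V(\bftau)(\varphi)=\varphi(0)\,c_1(\calE^\vee)+\sum_{t\gg0}[Z(t)(\varphi)]\,q^t,\qquad\bftau\in\bbH^d_1,
\]
lie in a finite-dimensional subspace of $\CH^1_\bbC(X)$. The series converges absolutely and satisfies \eqref{eq:law} with $n=1$ and weight $\frac12\dim V$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The series of divisor classes is $\phi_V$. By \eqref{eq:curv}, the curvature is the theta function of Lemma \ref{lem:theta} with $\bfy$ empty. Apply Corollary \ref{cor:divisors}.
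\end{proof}

\section{Decomposing Green currents}

From now on $n>1$. Put $r=\rk T_2$ and $m=n-1-r$. Fix a basis of $\bbR^{n-1}$ whose last $m$ vectors span $\ker\sigma_1(T_2)$, and orthonormalize it for the form $\sigma_1(\bfv^*)^{-1}$, starting from the last vector. The resulting matrix $A_2$ depends smoothly on $\bfv^*$ and satisfies $A_2A_2'=\sigma_1(\bfv^*)$. For $\bfy\in L_{T_2}$ we have
\[
\sigma_1(\bfy)A_2=(y,0),\qquad\text{with $y\in V_1^r$ linearly independent.}
\]
Writing $v=\sigma_1(\bfv)$, we take $A=\psm{\sqrt{v_1}&0\\ v_{12}'/\sqrt{v_1}&A_2}$. With $x$ as in \eqref{eq:x}, this gives
\begin{equation}\label{eq:xy0}
\sigma_1(\bfx)A=(x,y,0)\in V_1\times V_1^r\times V_1^m\qquad\text{for }\bfx=(\bfx_1,\bfy)\in L_T.
\end{equation}
If $L_T$ is non-empty, there are two cases. Either $\rk T=r+1$ and $(x,y)$ is linearly independent, or $\rk T=r$ and $x=y\ell$ for a vector $\ell\in\bbR^r$ that depends only on $T$ and $\bfv$.

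Define
\[
\fa(T,\bfv)(\varphi)=\sum_{\bfx\in L_T}\varphi(\bfx)\,\go(x)\,\delta_y,\qquad
\fb(T,\bfv)(\varphi)=\sum_{\bfx\in L_T}\varphi(\bfx)\,\km(x)\wedge\go(y),
\]
except that $\fa(T,\bfv)=0$ when $\rk T=r$. Replacing $\bfv$ by $t\bfv$ replaces $(x,y)$ by $(x_t,y_t):=(\sqrt t\,x,\sqrt t\,y)$.

We need three elementary estimates on a compact set $C\subset\bbD^+$. First, \eqref{eq:forms} and \eqref{eq:product} give
\begin{equation}\label{eq:E1}
|\km(x_t)|\ll t\,e^{-th(x)},\qquad|\nu^o(y_t)|\ll t^{r-1}e^{-th(y)}\qquad(t\ge1),
\end{equation}
with constants of polynomial growth in $x$ and $y$. Second, for linearly independent $\xi_1,\dots,\xi_k\in V_1$,
\begin{equation}\label{eq:E2}
\int_Ce^{-t_1h(\xi_1)-\dots-t_kh(\xi_k)}\ll(t_1\cdots t_k)^{-1}\qquad(t_j\ge1).
\end{equation}
Indeed, the divisors $\bbD^+_{\xi_j}$ meet transversally. Near a given point, the $w_{\xi_j}$ that vanish there are part of a smooth coordinate system, and the others are bounded away from zero. Third, since \eqref{eq:majorant} is positive definite and the Gram matrices are fixed, there is an $\epsilon>0$ such that
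\begin{equation}\label{eq:E3}
h(y)\ge\epsilon\|\bfy\|^2,\qquad h(x,y)\ge\epsilon\|\bfx\|^2\qquad\text{on }C
\end{equation}
for all but finitely many $\bfy\in L_{T_2}$ and $\bfx\in L_T$, locally uniformly in $\bfv$. Here $\|\cdot\|$ comes from any norm on $V\otimes_\bbQ\bbR$.

By \eqref{eq:E1} and \eqref{eq:E2}, the integral $\go(y_t)=\int_t^\infty\nu^o(y_u)\,du/u$ converges in $L^1(C)$ without regularization, and
\begin{equation}\label{eq:E4}
|\km(x_t)\wedge\go(y_t)|\ll t\,e^{-th(x)}\int_t^\infty u^{r-2}e^{-uh(y)}\,du
\le t\,e^{-th(x,y)/2}\int_1^\infty u^{r-2}e^{-uh(y)/2}\,du.
\end{equation}
By \eqref{eq:E2} and \eqref{eq:E3}, the last integral is bounded in $L^1(C)$ independently of $\bfy$. Hence all but finitely many terms of $\fb(T,t\bfv)$ have mass $O(e^{-\epsilon\|\bfx\|^2/4})$ on $C$, uniformly for $t\ge1$. This remains true if $\km(x_t)$ is replaced by $\nu^o(x_t)$ or one of its derivatives. It is also true for $\fa(T,t\bfv)$, because $\go(x_t)=\int_t^\infty e^{-uh(x)}du/u$ and $h(x)=h(x,y)$ on $\bbD^+_y$; the remaining terms of $\fa$ have logarithmic singularities on $\bbD_y^+$. So $\fa$ and $\fb$ are currents on $X(\bbC)$, and in the next proof we may differentiate and take limits term by term.

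\begin{proposition}\label{prop:decomp}
There is a constant $c=c(T,\bfv)$, equal to zero unless $\rk T=r$, such that
\[
\go(T,\bfv)\equiv\big(\fa(T,\bfv)+\fb(T,\bfv)-c\,\delta_{Z(T)}\big)\wedge\Omega^m.
\]
\end{proposition}
\begin{proof}
We may assume $L_T\ne\emptyset$. By Lemma \ref{lem:hodge}, it suffices to evaluate both sides at a function $\varphi$ and a closed form $\alpha$ of type $(p-n+1,p-n+1)$. Put
\[
N(t)=\int_{X(\bbC)}\sum_{\bfx\in L_T}\varphi(\bfx)\,\nu^o(x_t,y_t,0)\wedge\alpha,\qquad
G(t)=\int_{X(\bbC)}(\fa+\fb)(T,t\bfv)(\varphi)\wedge\Omega^m\wedge\alpha.
\]

\emph{The derivative of $G$.} For a smooth function $f$ and a current $g$ we have
\[
\partial\db f\wedge g-f\,\partial\db g=\partial(\db f\wedge g)-\db(\partial f\wedge g)+\db\partial(fg)\equiv0.
\]
Suppose $\rk T=r+1$. Applying in turn \eqref{eq:transgression}, this identity, and \eqref{eq:green} with \eqref{eq:product}, we obtain
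\begin{align*}
-t\,\partial_t\big[\go(x_t)\delta_y+\km(x_t)\wedge\go(y_t)\big]
&=\nu^o(x_t)\delta_y+\ddc\nu^o(x_t)\wedge\go(y_t)+\km(x_t)\wedge\nu^o(y_t)\\
&\equiv\nu^o(x_t)\big(\delta_y+\ddc\go(y_t)\big)+\km(x_t)\wedge\nu^o(y_t)\\
&=\nu^o(x_t,y_t).
\end{align*}
If $\rk T=r$, the first term in the bracket is absent and $\nu^o(x_t)=1$ on $\bbD^+_y$, so the result is $\nu^o(x_t,y_t)-\delta_y$ instead. Next, \eqref{eq:product} gives
\[
\nu^o(x_t,y_t,0)=\nu^o(x_t,y_t)\wedge\Omega^m+m\,\km(x_t,y_t)\wedge\Omega^{m-1}.
\]
By \eqref{eq:transgression}, the contribution of the last term to $N(t)$ does not depend on $t$. In both cases, therefore,
\begin{equation}\label{eq:ode}
N(t)=-t\,G'(t)+N_0\qquad\text{for a constant }N_0.
\end{equation}

\emph{The limit of $G$.} Suppose $\rk T=r+1$. By \eqref{eq:E2}, the middle expression in \eqref{eq:E4} is $O(1/t)$ in $L^1(C)$. Also $\go(x_t)$ decreases to zero almost everywhere on $\bbD^+_y$. So $G(t)\to0$ as $t\to\infty$.

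Suppose $\rk T=r$. If $r=0$ then $G=0$, and we take $c=0$. Otherwise put $w=(w_1,\dots,w_r)$, where the $w_i$ are the functions attached to the components of $y$; thus $w_x=w\ell$. By \eqref{eq:forms}, the form $\km(x)\wedge\go(y)$ is a finite sum of terms $f(w)\,\beta\wedge\Omega^{r-k}$. Here $\beta$ is a product of $2k$ distinct forms among the $\nabla w_i$ and $\overline{\nabla w_i}$, and $f$ is a multiple, depending only on $\ell$, of
\[
e^{-|w\ell|^2}\int_1^\infty u^{b-1}e^{-u|w|^2}\,du\qquad\text{for some }b\le r-1.
\]
This function is integrable on $\bbC^r$ and decays rapidly at infinity, so $t^rf(\sqrt t\,w)$ tends to $\int f$ times the Dirac measure. Passing to $(x_t,y_t)$ replaces $f(w)$ by $t^kf(\sqrt t\,w)$. Along $\bbD^+_y$, the $w_i$ are normal coordinates and $\nabla w_i=dw_i$. Hence the terms with $k<r$ tend to zero, and the sum of those with $k=r$ tends to $c\,\delta_y$, with $c$ depending only on $\ell$. So in every case $G$ has the limit
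\[
G(\infty)=c\int_{Z(T)(\varphi)}\Omega^m\wedge\alpha.
\]

\emph{Conclusion.} By \eqref{eq:ode} and integration by parts,
\[
\int_1^\infty N(t)\,\frac{dt}{t^{1+s}}=\frac{N_0}{s}+G(1)-s\int_1^\infty G(t)\,\frac{dt}{t^{1+s}}.
\]
The right side is holomorphic for $\operatorname{Re}s>0$, and $s\int_1^\infty G(t)t^{-1-s}dt\to G(\infty)$ as $s\to0^+$. Its constant term at $s=0$ is therefore $G(1)-G(\infty)$. By \eqref{eq:xy0}, the constant term of the left side is the value of $\go(T,\bfv)(\varphi)$ on $\alpha$.
\end{proof}

\begin{remark}
When $\rk T=r$, evaluating the Gaussian integral gives $c=\log(1+|\ell|^2)$. This term does not appear in \cite[Proposition 4.1]{Sa}. By Lemma \ref{lem:const}, it has no effect on arithmetic classes.
\end{remark}

\section{Modularity}

We treat the currents $\fb$ first.

\begin{lemma}\label{lem:B}
The series $\sum_T\curv\widehat Z(T,\bfv)\,q^T$ is a Jacobi form. So is the value of $\sum_T\fb(T,\bfv)\,q^T$ on any smooth form on $X(\bbC)$.
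\end{lemma}
\begin{proof}
By \eqref{eq:curv} and \eqref{eq:xy0}, grouping terms according to $\bfy$ turns the two series into
\[
\sum_{\bfy\in L_{T_2}}\theta_\bfy(\bftau)\wedge\km(y)\wedge\Omega^m\qquad\text{and}\qquad
\sum_{\bfy\in L_{T_2}}\theta_\bfy(\bftau)\wedge\go(y).
\]
Each summand satisfies \eqref{eq:law}, by Lemma \ref{lem:theta} and because $y$ depends on $\bftau$ only through $\bfv^*$.

It remains to check absolute convergence and smoothness, over a compact set $C\subset\bbD^+$ and locally in $\bftau$. By \eqref{eq:term}, $\theta_\bfy$ is dominated by the sum of a rapidly decreasing function over a translate of a lattice. So it converges absolutely, and it and its derivatives grow at most polynomially in $\bfy$. By \eqref{eq:E3}, for all but finitely many $\bfy$ the forms $\km(y)$ and $\go(y)$ are smooth near $C$, and they and their derivatives are $O(e^{-\epsilon\|\bfy\|^2/2})$. For the remaining $\bfy$, note that the span of $y$ does not vary with $\bfv$, so every $\bfv$-derivative of $h(y)$ is $O(h(y))$. The $\bfv$-derivatives of $\nu^o(y_t)$ thus satisfy \eqref{eq:E1} with $h/2$ in place of $h$. By \eqref{eq:E2}, $\go(y)$ is then a smooth function of $\bfv$ with values in $L^1(C)$.
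\end{proof}

The currents $\fa$ come from arithmetic divisors on
\[
Y(\bbC)=\coprod_{\bfy\in\Gamma\backslash L_{T_2}}\Gamma_\bfy\backslash\bbD^+_\bfy\ \xrightarrow{\ \pi\ }\ X(\bbC).
\]
This space is empty unless $T_2$ is totally positive semidefinite. In that case, for $\bfy\in L_{T_2}$, the space $U=\operatorname{span}(\bfy)$ is totally positive definite, and $U^\perp$ satisfies our hypotheses on $V$ with $p-r>0$ in place of $p$. The component of $Y(\bbC)$ indexed by $\bfy$ is a connected Shimura variety for $U^\perp$.

Given $T$, there is at most one $\lambda\in U$ with $\langle\lambda,\bfy\rangle=T_{12}$. The vectors $\bfx_1$ with $T(\bfx_1,\bfy)=T$ are the sums of $\lambda$ and a vector of $U^\perp$ of norm $T_1-\langle\lambda,\lambda\rangle$. On the component indexed by $\bfy$, put
\begin{equation}\label{eq:D}
\widehat D(T,\bfv)(\varphi)=\widehat Z_{U^\perp}\big(T_1-\langle\lambda,\lambda\rangle,\bfv_1\big)\big(\varphi(\lambda+\cdot\,,\bfy)\big),
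\end{equation}
where $\widehat Z_{U^\perp}$ is the genus one class for $U^\perp$. If there is no such $\lambda$, put $\widehat D(T,\bfv)=0$.

These objects are defined over $E$. To see this, fix one $\bfy$ and let $H_\bfy=\mathrm{Res}_{F/\bbQ}\mathrm{GSpin}(U^\perp)$. Let $g$ run over the finitely many double cosets in $H_\bfy(\bbA_f)\backslash H(\bbA_f)/K_f$ with $g^{-1}\bfy\in(L'\otimes\widehat{\mathbb Z})^{n-1}$. By Witt's theorem, $Y$ is the inverse image of $X$ in the disjoint union of the Shimura varieties for $H_\bfy$ of levels $H_\bfy(\bbA_f)\cap gK_fg^{-1}$. On the piece indexed by $g$, the cycle in \eqref{eq:D} is Kudla's weighted cycle for the function $\varphi(g^{-1}(\lambda+\cdot\,,\bfy))$. These varieties, maps and weighted cycles are all defined over the reflex field \cite{Ku}. Hence $\widehat D(T,\bfv)\in\CHh{1}(Y)\otimes S(L^n)^\vee$.

The restriction of $w_x$ to $\bbD^+_\bfy$ depends only on $x$ modulo $\operatorname{span}(y)$. It follows from \eqref{eq:Zhat} and \eqref{eq:curv}, applied to $U^\perp$, that
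\begin{equation}\label{eq:Dcurv}
\sum_T\curv\widehat D(T,\bfv)\,q^T=\theta_\bfy(\bftau)\big|_{\bbD^+_\bfy}
\end{equation}
on the component indexed by $\bfy$, and that
\begin{equation}\label{eq:push}
\pi_*\widehat D(T,\bfv)=
\begin{cases}
\big(Z(T),\fa(T,\bfv)\big)&\text{if }\rk T=r+1,\\
\widehat\omega\cdot(Z(T),0)&\text{if }\rk T=r.
\end{cases}
\end{equation}
In the second case \eqref{eq:D} equals $\varphi(\lambda,\bfy)\,\pi^*\widehat\omega$, and we have used the projection formula.

\begin{lemma}\label{lem:A}
The series $\sum_T\widehat D(T,\bfv)\,q^T$ is modular.
\end{lemma}
\begin{proof}
We apply Corollary \ref{cor:divisors} on $Y$. The curvature is a Jacobi form by \eqref{eq:Dcurv}. Since $\CH^1_\bbC(Y)$ injects into $\CH^1_\bbC(Y\otimes_E\bbC)$, we may examine the divisor classes on one complex component at a time. Write $\varphi(\cdot\,,\bfy)$ as a finite sum of products $\varphi'\otimes\varphi''$ according to $V=U\oplus U^\perp$, with $\varphi''$ invariant under $K_f\cap H_\bfy(\bbA_f)$. By \eqref{eq:D}, each product contributes
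\[
\Big(\sum_{\lambda\in U}\varphi'(\lambda)\,q^{T(\lambda,\bfy)}\Big)\cdot\phi_{U^\perp}(\bftau_1)(\varphi'').
\]
The first factor is holomorphic of weight $r/2$ and index $T_2$, by Lemma \ref{lem:theta}. The second is holomorphic of weight $\kappa-r/2$ and takes values in a finite-dimensional space, by Theorem \ref{thm:YZZ}. The representation $R_\bfy$ for $V$ is the tensor product of $R_\bfy$ for $U$ with the genus one Weil representation for $U^\perp$, pulled back along $J\to\mathrm{SL}_2$. So the series of divisor classes satisfies \eqref{eq:law}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Lemma \ref{lem:const} we have $a(\delta_{Z(T)}\wedge\Omega^m)=\widehat\omega^m\cdot a(\delta_{Z(T)})=0$. So \eqref{eq:Zhat}, Proposition \ref{prop:decomp} and \eqref{eq:push} give
\[
\widehat Z(T,\bfv)=\widehat\omega^m\cdot\Big(\pi_*\widehat D(T,\bfv)+a\big(\fb(T,\bfv)\big)\Big)
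\]
for every $T$; if $L_T$ is empty, both sides vanish. By Lemma \ref{lem:A}, we can write $\widehat D(T,\bfv)=\sum c_{f_i}(T)\widehat z_i+a(c_g(T,\bfv))$ as in Definition \ref{def:modular}. Choose $\widehat Z_i\in\CHh{n}(X)$ and currents $u_i$ with $\widehat\omega^m\cdot\pi_*\widehat z_i=\widehat Z_i+a(u_i)$. Then
\[
\widehat Z(T,\bfv)=\sum_ic_{f_i}(T)\,\widehat Z_i+a\big(u(T,\bfv)\big),
\]
where
\[
u(T,\bfv)=\sum_ic_{f_i}(T)\,u_i+\big(\pi_*c_g(T,\bfv)+\fb(T,\bfv)\big)\wedge\Omega^m.
\]
By Lemma \ref{lem:B}, the values of the $u(T,\bfv)$ on any fixed smooth form are the coefficients of a Jacobi form. Applying this to a basis of the harmonic forms shows that the same is true of the $\mathsf Hu(T,\bfv)$. The curvature of $\widehat{\mathrm{FJ}}_{T_2}$ is a Jacobi form by the same lemma, and Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\begin{thebibliography}{BKK}

\bibitem[BK]{BK} R.~Berndt and U.~K\"uhn, \emph{On Kudla's Green function for signature $(2,2)$, part I}, arXiv:1205.6417.

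\bibitem[Bo]{Bo} R.~Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem[Br]{Br} J.~H.~Bruinier, \emph{Regularized theta lifts for orthogonal groups over totally real fields}, J. reine angew. Math. \textbf{672} (2012), 177--222.

\bibitem[BR]{BR} J.~H.~Bruinier and M.~Westerholt-Raum, \emph{Kudla's modularity conjecture and formal Fourier--Jacobi series}, Forum Math. Pi \textbf{3} (2015), e7; correction, arXiv:2510.05031.

\bibitem[BZ]{BZ} J.~H.~Bruinier and R.~Zuffetti, \emph{The Siegel--Weil formula in geometry and arithmetic}, arXiv:2607.06285.

\bibitem[BKK]{BKK} J.~I.~Burgos Gil, J.~Kramer and U.~K\"uhn, \emph{Cohomological arithmetic Chow rings}, J. Inst. Math. Jussieu \textbf{6} (2007), 1--172.

\bibitem[GaS]{GaS} L.~E.~Garcia and S.~Sankaran, \emph{Green forms and the arithmetic Siegel--Weil formula}, Invent. Math. \textbf{215} (2019), 863--975.

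\bibitem[GiS]{GiS} H.~Gillet and C.~Soul\'e, \emph{Arithmetic intersection theory}, Publ. Math. IH\'ES \textbf{72} (1990), 93--174.

\bibitem[KaM]{KaM} S.~Kawaguchi and A.~Moriwaki, \emph{Inequalities for semistable families of arithmetic varieties}, J. Math. Kyoto Univ. \textbf{41} (2001), 97--182.

\bibitem[Ku]{Ku} S.~Kudla, \emph{Algebraic cycles on Shimura varieties of orthogonal type}, Duke Math. J. \textbf{86} (1997), 39--78.

\bibitem[KuM]{KuM} S.~Kudla and J.~Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES \textbf{71} (1990), 121--172.

\bibitem[MS]{MS} J.~S.~Milne and K.-y.~Shih, \emph{The action of complex conjugation on a Shimura variety}, Ann. of Math. \textbf{113} (1981), 569--599.

\bibitem[Sa]{Sa} S.~Sankaran, \emph{Arithmetic special cycles and Jacobi forms}, arXiv:2002.03499. References are to the arXiv version of February 2020.

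\bibitem[YZZ]{YZZ} X.~Yuan, S.-W.~Zhang and W.~Zhang, \emph{The Gross--Kohnen--Zagier theorem over totally real fields}, Compos. Math. \textbf{145} (2009), 1147--1162.

\bibitem[Zh]{Zh} W.~Zhang, \emph{Modularity of generating functions of special cycles on Shimura varieties}, Ph.D. thesis, Columbia University, 2009.

\end{thebibliography}
\end{document}
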